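\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ed}{\delta_E}
\newcommand{\Ham}{\delta_H}
\newcommand{\dD}{\delta_D}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\PSM}{\textsc{PeriodicSubMatch}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Problem} #1\par\textbf{Input:} #2\par\textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Reporting Approximate Circular Occurrences Faster}
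\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate circular pattern matching asks for all positions of a length-$n$ text at which some rotation of a length-$m$ pattern occurs with at most $k$ errors. We give polynomially faster deterministic algorithms for both standard error models.
\begin{itemize}
\item Under the Hamming distance, we report all occurrences in $\Oh(n+(n/m)\,\tau\log k)$ time, where $\tau=\min\{k(m+k^2)^{2/3},\,k^{3/2}m^{1/2}\}$. The previous bounds were $\Oh(nk)$ and $\Oh(n+(n/m)k^3)$. For $k=\sqrt m$, the time drops from $\Oh(nm^{1/2})$ to $\Oh(nm^{1/6}\log m)$. We also decide whether an occurrence exists in $\Oh(n+(n/m)k^2\log\log k)$ time.
\item Under the edit distance, we report all occurrences in $\Oh(nk\log k)$ time instead of $\Oh(nk^2)$. This is within a $\log k$ factor of the Landau--Vishkin bound for a non-circular pattern. For small $k$, we improve $\Oh(n+(n/m)k^6)$ to $\Oh(n+(n/m)k^5\log k)$. Both of our bounds are also below those known for the decision version.
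\end{itemize}
\end{abstract}

\section{Introduction}

A circular string, such as a plasmid or the contour of a shape, has no distinguished first letter. To search for it in a text, one has to search for all of its rotations at once, and usually to tolerate errors as well.

We index strings from $0$ and write $S[i\dd j)=S[i]\cdots S[j-1]$. Integer intervals are denoted by $[i\dd j]$ and $[i\dd j)$. The \emph{rotations} of $S$ are the strings $\rot_x(S)=S[x\dd|S|)\,S[0\dd x)$, and $S^\infty$ is the two-way infinite string with $S^\infty[i]=S[i\bmod|S|]$. The Hamming and edit distances are denoted by $\Ham$ and $\ed$. A position $p$ of a text $T$ is a \emph{circular $k$-mismatch} (\emph{$k$-edit}) \emph{occurrence} of $P$ if some fragment $T[p\dd e)$ is within Hamming (edit) distance $k$ of a rotation of $P$.

\defproblem{$k$-Mismatch CPM and $k$-Edit CPM}
{A text $T$ of length $n$, a pattern $P$ of length $m$, and an integer $k\ge1$.}
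{(\textbf{Reporting}) All circular $k$-mismatch ($k$-edit) occurrences of $P$ in $T$.\\
(\textbf{Decision}) One such occurrence, or the information that there is none.}

We assume that $k<m\le n$ and that letters are polynomially bounded integers. All algorithms are deterministic and run on the word RAM. Logarithms are taken to be at least $1$.

\paragraph*{Previous work.}
Worst-case bounds for $k$-Mismatch CPM go back to~\cite{JCSS}. Charalampopoulos, Kociumaka, Radoszewski, Pissis, Rytter, Wale\'n, and Zuba~\cite{ESA} improved them and gave the first such bounds for $k$-Edit CPM. Algorithms with $\Oh(n+(n/m)k^{\Oh(1)})$ time under the edit distance followed in~\cite{STACS}. The recent work~\cite{Online} concerns the online setting, with $k^{\Oh(1)}$ extra space and $k^{\Oh(1)}$ time per letter. Table~\ref{tab} lists the best running times known to us. In all of them, reporting costs about a factor of $k$ more than deciding.

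\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
Metric & Version & Previous bounds & This work\\\hline
Hamming & reporting & $\Oh(nk)$ \cite{JCSS} & $\Oh(n+(n/m)\tau\log k)$\\
 & & $\Oh(n+(n/m)k^3)$ \cite{ESA} & \\
 & decision & $\Oh(n+(n/m)k^2\log k/\log\log k)$ \cite{ESA} & $\Oh(n+(n/m)k^2\log\log k)$\\\hline
edit & reporting & $\Oh(nk^2)$ \cite{ESA} & $\Oh(nk\log k)$\\
 & & $\Oh(n+(n/m)k^6)$ \cite{STACS} & $\Oh(n+(n/m)k^5\log k)$\\
 & decision & $\Oh(nk\log^2k)$ \cite{ESA} & as for reporting\\
 & & $\Oh(n+(n/m)k^5\log^2k)$ \cite{STACS,ESA} &
\end{tabular}
\caption{Upper bounds for approximate CPM. The value $\tau$ is defined in Theorem~\ref{thm:ham}.}\label{tab}
\end{table}

\paragraph*{Our results.}
In Section~\ref{sec:ham}, we improve both parts of~\cite[Theorem~1]{ESA}.

\begin{theorem}\label{thm:ham}
Let $\tau=\min\{k(m+k^2)^{2/3},\,k^{3/2}m^{1/2}\}$. The reporting version of $k$-Mismatch CPM can be solved in $\Oh(n+(n/m)\,\tau\log k)$ time, and the decision version in $\Oh(n+(n/m)k^2\log\log k)$ time.
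\end{theorem}

For $k\le\sqrt m$, the reporting bound is $\Oh(n+nk\log k/m^{1/3})$. It is polynomially smaller than both earlier bounds whenever $m^{1/3+\varepsilon}\le k\le m^{1-\varepsilon}$. For $k\le m^{1/3}$, linear time was already known.

Under the edit distance, the extra factor of $k$ disappears altogether. The next two theorems are proved in Sections~\ref{sec:edit} and~\ref{sec:small}.

\begin{theorem}\label{thm:edit}
The reporting version of $k$-Edit CPM can be solved in $\Oh(nk\log k)$ time.
\end{theorem}

\begin{theorem}\label{thm:small}
The reporting version of $k$-Edit CPM can be solved in $\Oh(n+(n/m)k^5\log k)$ time.
\end{theorem}

For comparison, non-circular pattern matching with $k$ edits takes $\Oh(nk)$ time by Landau and Vishkin~\cite{LV}. Kociumaka's recent $\Oh(n+(n/m)k^3\log^2k)$-time algorithm~\cite{Koc} is faster than that only for $k$ below $\sqrt m$.

\paragraph*{Techniques.}
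For mismatches, we start from the reduction to almost periodic strings in~\cite{ESA}. We then use the fact that the pattern is compared with itself at distance $m$. Either the period divides $m$, which turns out to be easy, or the relevant rotations can be merged into $\Oh(k)$ classes. In the second case, we compute unions of shifted level sets with a frequent/infrequent split in the style of Abrahamson~\cite{Abr}.

For edits, we slide a window of $m$ rows along a strip of $\Oh(k)$ diagonals. Each half of the window is described by Tiskin's seaweeds~\cite{Tis}, as in~\cite{CKW22,ESA}. The new point is an amortization. When the window moves backwards, the costs of its $\Oh(k)$ starting points increase by only $\Oh(k^2)$ in total, so they also decrease only $\Oh(k^2)$ times. Theorem~\ref{thm:small} combines this with a sliding argument of the kind used in~\cite{CH,CKW20,STACS}.

\paragraph*{What remains open.}
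We prove no lower bounds, and we fall short of three natural targets. The first is reporting under the Hamming distance in $\Oh(n+(n/m)k^2)$ time up to logarithmic factors; our only polynomial loss with respect to it arises in Lemma~\ref{lem:tile}. The second is removing the $\log k$ factor from Theorem~\ref{thm:edit}. The third is lowering the exponent in Theorem~\ref{thm:small} to the non-circular value~$3$.

\section{\texorpdfstring{$k$}{k}-Mismatch CPM}\label{sec:ham}

A string is \emph{primitive} if it is not a power of a shorter string. Such a string differs from all of its nontrivial rotations. The following problem comes from~\cite{ESA}.

\defproblem{\PSM}
{A primitive string $Q$ of length $q\le m$, an integer $r\in[0\dd q)$, a fragment $U$ of $T$, and a fragment $V$ of $PP$, with $m\le|U|,|V|\le2m$. The sets of \emph{misperiods}
\[I=\{i:U[i]\ne Q^\infty[i]\},\qquad J=\{j:V[j]\ne Q^\infty[j+r]\}\]
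have $\Oh(k)$ elements.}
{All $p\in[0\dd|U|-m]$ such that $\Ham(U[p\dd p+m),V[x\dd x+m))\le k$ for some $x\in[0\dd|V|-m]$ with $p-x\equiv r\pmod q$.}

\begin{lemma}[{\cite[Lemma 12 and Section 3.1]{ESA}}]\label{lem:red}
In $\Oh(n+(n/m)k^2\log\log k)$ time, one can compute $\Oh(n/m)$ instances of \PSM\ and $\Oh((n/m)k^2)$ intervals with the following property. The set of circular $k$-mismatch occurrences of $P$ in $T$ is the union of the intervals and of the outputs of the instances, read as positions of $T$.
\end{lemma}

It is harmless to enlarge the output of an instance by further circular $k$-mismatch occurrences. We fix one instance and compute $I$ and $J$ by a scan.

\subsection{Counting Mismatches in the Periodic Case}

Let $N=|U|-m$ and $L=|V|-m$. For $(i,j)\in I\times J$, let $\nabla(i,j)=2$ if $U[i]=V[j]$, and $\nabla(i,j)=1$ otherwise. For $p\in[0\dd N]$, $x\in[0\dd L]$, and $t\in\Z$, define
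\[
A(p)=|I\cap[p\dd p+m)|,\qquad B(x)=|J\cap[x\dd x+m)|,\qquad
S_t(p)=\sum_{\substack{i\in I\cap[p\dd p+m),\ j\in J\\ i-j=r+tq}}\nabla(i,j).
\]
If $x=p-r-tq$, then two aligned positions of $U[p\dd p+m)$ and $V[x\dd x+m)$ correspond to the same letter of $Q^\infty$. They match if neither is a misperiod, they mismatch if exactly one is, and otherwise they contribute $2-\nabla$ mismatches. Hence, as observed in~\cite{ESA},
\begin{equation}\label{eq:count}
\Ham(U[p\dd p+m),V[x\dd x+m))=A(p)+B(x)-S_t(p).
\end{equation}
Each pair in $I\times J$ contributes to at most one $t$, so
\begin{equation}\label{eq:mass}
\sum_t\max_pS_t(p)\le2|I||J|=\Oh(k^2).
\end{equation}

Cut $[0\dd N]$ between $p$ and $p+1$ whenever $p\in I$ or $p+m\in I$. This gives $\Oh(k)$ \emph{blocks}, and $A$ and all the functions $S_t$ are constant on each block. Crossing a cut adds or removes $\Oh(k)$ pairs. Thus we can visit the blocks from left to right, maintaining $A$ and an array of the values $S_t$, in $\Oh(m+k^2)$ total time.

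\begin{lemma}\label{lem:closed}
If $q$ divides $m$, then the instance can be solved in $\Oh(m+k^2)$ time.
\end{lemma}
\begin{proof}
Let $V_0=V[0\dd m)$ and $J_0=J\cap[0\dd m)$. The string $V_0$ is a rotation of $P$, and every length-$m$ fragment of $V$ is a rotation of $V_0$. For $t\in[0\dd m/q)$, define $S^\circ_t(p)$ like $S_t(p)$, but with $j\in J_0$ and $i-j\equiv r+tq\pmod m$. Since $q$ divides $m$, the argument for~\eqref{eq:count} gives
\[\Ham(U[p\dd p+m),\rot_x(V_0))=A(p)+|J_0|-S^\circ_t(p)\qquad\text{for }x=(p-r-tq)\bmod m.\]
So it suffices to report the blocks in which $A+|J_0|-\max_tS_t^\circ\le k$. During the sweep, the array $S^\circ$ undergoes $\Oh(k^2)$ changes, each by at most $2$. A histogram of its values maintains the maximum in constant time per change.
\end{proof}

\subsection{Merging Rotations}

If $q$ does not divide $m$, then $B$ need not be constant. However, the positions where $B$ can change lie in a periodic set that meets $[0\dd L)$ only $\Oh(k)$ times. We contract all other positions.

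\begin{lemma}\label{lem:merge}
Suppose that $q$ does not divide $m$. In $\Oh(m)$ time, one can compute integers $h\ge1$ and $\Lambda=\Oh(k)$, a function $\kappa:\Z\to\Z$ with increments in $\{0,1\}$ and constant-time evaluation, and a function $b:[0\dd\Lambda]\to\Z$ with increments in $\{-1,0,1\}$, such that the following holds. A position $p$ belongs to the output if and only if, for some $t\in\Z$,
\begin{equation}\label{eq:test}
y:=\kappa(p-r)-th\in[0\dd\Lambda]\qquad\text{and}\qquad b(y)\le k-A(p)+S_t(p).
\end{equation}
\end{lemma}
\begin{proof}
Let $W=\{x\in\Z:Q^\infty[x+r]\ne Q^\infty[x+r+m]\}$. This set is invariant under shifts by $q$, and it is nonempty because $Q$ is primitive. Consider $x\in[0\dd L)$. We have $V[x]=V[x+m]$, since $V$ is a fragment of $PP$. Therefore:
\begin{itemize}
\item if $x\in W$, then at least one of $x$ and $x+m$ is in $J$;
\item if $x\notin W$, then both or neither are in $J$, so $B(x+1)=B(x)$.
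\end{itemize}
The pairs $\{x,x+m\}$ are disjoint because $L\le m$. Hence $\lfloor L/q\rfloor\le|W\cap[0\dd L)|\le|J|$.

Let $W'=W\cup(q\Z-1)\cup(q\Z+L)$ and $h=|W'\cap[0\dd q)|$. Define $\kappa(0)=0$, and let $\kappa(x+1)-\kappa(x)$ be $1$ if $x\in W'$ and $0$ otherwise. Then $\kappa(x+q)=\kappa(x)+h$, so it suffices to tabulate one period of $\kappa$. Moreover,
\[\Lambda:=\kappa(L)\le|J|+2\lceil L/q\rceil=\Oh(k).\]
As $-1,L\in W'$, we have $x\in[0\dd L]$ if and only if $\kappa(x)\in[0\dd\Lambda]$. By the second item above, $b(\kappa(x)):=B(x)$ is well defined for $x\in[0\dd L]$, and consecutive values of $b$ differ by at most $1$. Finally, $x=p-r-tq$ satisfies $\kappa(x)=\kappa(p-r)-th$, so the claim follows from~\eqref{eq:count}.
\end{proof}

Within a block, condition~\eqref{eq:test} depends on $p$ only through $u=\kappa(p-r)$. These values $u$ form an interval, which we call the \emph{image} of the block. An image is no longer than its block, and the images of consecutive blocks are adjacent or share one endpoint.

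\begin{lemma}\label{lem:dec}
The decision version of \PSM\ can be solved in $\Oh(m+k^2)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closed}, we may assume that $q$ does not divide $m$. Tabulate a position of the minimum of $b$ on each subinterval of $[0\dd\Lambda]$, in $\Oh(k^2)$ time. For a block with image $H$, there are at most $|H|+\Lambda$ values $t$ for which $H-th$ meets $[0\dd\Lambda]$. For each of them, one lookup decides whether some $u\in H$ satisfies~\eqref{eq:test}. This takes $\Oh(m+k^2)$ time over all blocks. A successful $u$ is converted to a position $p$ by scanning the block.
\end{proof}

\subsection{The Reporting Version of \texorpdfstring{$k$}{k}-Mismatch CPM}

Throughout the paper, we take unions of intervals with a \emph{difference array}: an interval $[i\dd j)$ adds $1$ at $i$ and $-1$ at $j$, and one prefix-sum pass reveals the union.

\begin{lemma}\label{lem:tile}
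Let $Y$ be an interval of at most $\lambda$ integers, and let $b:Y\to\Z$ have increments in $\{-1,0,1\}$. Let $\Delta$ be a subset of an interval of $2\lambda$ integers, let $F:\Delta\to\Z_{\ge0}$ have sum $\sigma$, and let $\theta\in\Z$. Then the set
\[\{\delta+y:\delta\in\Delta,\ y\in Y,\ b(y)\le\theta+F(\delta)\}\]
can be computed in $\Oh(\lambda\log\lambda\cdot\min\{1+\sigma^{1/3},\lambda^{1/2}\})$ time.
\end{lemma}
\begin{proof}
A shift $\delta$ with $\theta+F(\delta)<\min b$ contributes nothing, and one with $\theta+F(\delta)\ge\max b$ contributes the interval $\delta+Y$. For each of the fewer than $\lambda$ levels $v\in[\min b\dd\max b)$, let
\[\Delta_v=\{\delta:\theta+F(\delta)=v\},\qquad Y_v=\{y:b(y)\le v\}.\]
Let $n_v=|\Delta_v|$, and let $c_v$ be the number of maximal intervals in $Y_v$. Such an interval starts at $\min Y$ or at a position $y$ with $b(y-1)=v+1$ and $b(y)=v$. Thus $\sum_vc_v\le2\lambda$, and one scan of $b$ lists the intervals of all levels.

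It remains to compute the sets $\Delta_v+Y_v$. If $n_vc_v\le\lambda$, we list the $n_vc_v$ shifted intervals. Otherwise, we multiply two polynomials of degree $\Oh(\lambda)$ using the FFT. The total time is $\Oh((\lambda+C)\log\lambda)$, where $C=\sum_v\min\{\lambda,n_vc_v\}$.

We use $\min\{\lambda,n_vc_v\}\le\sqrt{\lambda n_vc_v}$ and the Cauchy--Schwarz inequality. Since $\sum_vn_v\le2\lambda$, we get $C\le2\lambda^{3/2}$. For the other bound, let $s=1+\lfloor\sigma^{1/3}\rfloor$. At most $s$ levels $v<\theta+s$ have $n_v>0$, and the higher levels contain at most $\sigma/s$ shifts in total. Hence
\[C\le s\lambda+\sqrt{\lambda\cdot(\sigma/s)\cdot2\lambda}=\Oh(\lambda(1+\sigma^{1/3})).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:rep}
If $k^3\ge m$, then \PSM\ can be solved in $\Oh(\tau\log k)$ time.
\end{lemma}
\begin{proof}
The assumption gives $m+k^2=\Oh(\tau)$. By Lemma~\ref{lem:closed}, we may assume that $q$ does not divide $m$.

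Cut the image of each block into \emph{pieces} of length at most $k$. There are $\Oh(k+m/k)$ pieces, of total length $\Oh(m)$. For a piece $H$ of length $\lambda$, cut $[0\dd\Lambda]$ into intervals $Y$ of length $\lambda$, the last one possibly shorter. We call each pair $(H,Y)$ a \emph{tile}. During the sweep over the blocks, we apply Lemma~\ref{lem:tile} to each tile with
\[\Delta=\{th:t\in\Z\}\cap(H-Y),\qquad F(th)=S_t,\qquad\theta=k-A,\]
and intersect the result with $H$. This finds all $u\in H$ that satisfy~\eqref{eq:test}. A scan of the block converts them to positions $p$.

The parameters $\lambda$ of the tiles of one piece add up to at most $\Lambda+1+k=\Oh(k)$. Hence
\begin{equation}\label{eq:s1}
\sum_{\text{tiles}}\lambda=\Oh(m+k^2).
\end{equation}
Now fix $t$. A piece $H$ has at most two tiles with $th\in\Delta$, and it has one only if $H$ meets $th+[0\dd\Lambda]$. All such pieces lie in an interval of length $\Lambda+1+2k$. They overlap only in the endpoints shared across the $\Oh(k)$ cuts between blocks, so their total length is $\Oh(k)$. By~\eqref{eq:mass},
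\begin{equation}\label{eq:s2}
\sum_{\text{tiles}}\lambda\sigma=\Oh\Big(k\sum_t\max_pS_t(p)\Big)=\Oh(k^3).
\end{equation}
H\"older's inequality, \eqref{eq:s1}, and~\eqref{eq:s2} give
\[\sum_{\text{tiles}}\lambda\sigma^{1/3}\le\Big(\sum_{\text{tiles}}\lambda\Big)^{2/3}\Big(\sum_{\text{tiles}}\lambda\sigma\Big)^{1/3}=\Oh\big(k(m+k^2)^{2/3}\big).\]
So the algorithm takes $\Oh(k(m+k^2)^{2/3}\log k)$ time. For $m^{1/3}\le k\le\sqrt m$, this is $\Oh(\tau\log k)$, because $km^{2/3}\le k^{3/2}m^{1/2}$. For $k>\sqrt m$, there are only $\Oh(k)$ pieces, and the Cauchy--Schwarz inequality also gives
\[\sum_{\text{tiles}}\lambda^{3/2}=\Oh\Big(k\sum_{H}|H|^{1/2}\Big)=\Oh(k\sqrt{km}).\]
Both bounds of Lemma~\ref{lem:tile} hold for the same algorithm, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
The decision bound follows from Lemmas~\ref{lem:red} and~\ref{lem:dec}. If $k^3<m$, then the $\Oh(n+(n/m)k^3)$-time reporting algorithm of~\cite[Theorem 1]{ESA} takes $\Oh(n)$ time. Otherwise, we combine Lemmas~\ref{lem:red} and~\ref{lem:rep} and take the union of the results.
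\end{proof}

\section{\texorpdfstring{$k$}{k}-Edit CPM}\label{sec:edit}

Let $X=P^\infty$. A \emph{match} is a pair $(p,x)\in[0\dd n]\times[-m\dd0]$ such that $\ed(X[x\dd x+m),T[p\dd e))\le k$ for some $e\in[p\dd n]$. The circular $k$-edit occurrences are exactly the first coordinates of matches. The \emph{diagonal} of a match is $p-x\in[0\dd n+m]$. A \emph{strip} is an interval of $k$ diagonals. A \emph{segment} is a set of pairs on one diagonal whose first coordinates form an interval. The goal of this section is the following lemma.

\begin{lemma}\label{lem:strip}
After $\Oh(n)$-time preprocessing, the matches in any given strip can be computed, as $\Oh(k^2)$ segments, in $\Oh(k^2\log k)$ time.
\end{lemma}

\subsection{Strips and Seaweeds}

This subsection recalls, with proofs, the properties of seaweeds~\cite{Tis,CKW22} that we need.

Let $\dD$ be the distance that allows only insertions and deletions. If $S_\$$ is obtained from $S$ by inserting a new letter $\$$ after every letter, then $\dD(S_\$,S'_\$)=2\,\ed(S,S')$ \cite[Section 6.1]{Tis}. Pad $T$ on both sides with infinitely many copies of another new letter. Let $\hat X$ and $\hat T$ be the results of inserting $\$$ into $X$ and into the padded text, so that position $i$ becomes position $2i$.

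\begin{observation}\label{obs:double}
Let $x\le x'$, $p\in[0\dd n]$, and $k'\in\Z_{\ge0}$. Then $X[x\dd x')$ is within $k'$ edits of a prefix of $T[p\dd n)$ if and only if $\min_{j\ge2p}\dD(\hat X[2x\dd2x'),\hat T[2p\dd j))\le2k'$.
\end{observation}
\begin{proof}
For odd $j$ the distance is odd, so if it is at most $2k'$, the same holds for $j+1$. It thus suffices to consider even $j$. Padding letters match nothing, so removing them from the end of the text fragment does not increase the edit distance.
\end{proof}

Fix a strip $[d_0\dd d_0+k)$ that meets $[0\dd n+m]$. Let $K=2k$, $w=3K+1$, and $o=2d_0-K-1$. A pair $(i,c)$ with $0<c<w$ is a \emph{mismatch} in row $i$ if $\hat X[i]\ne\hat T[i+o+c]$. Let $\omega[i_0\dd i_1)$ be the word of the second coordinates of the mismatches in rows $[i_0\dd i_1)$, taken in the lexicographic order of the pairs. Only rows in $[-2m\dd2m)$ will be used, and hence only $\Oh(n)$ letters of $\hat X$ and $\hat T$. After the standard $\Oh(n)$-time preprocessing for longest common prefix and suffix queries (see~\cite[Section 3.1]{ESA}), we can find the next or previous mismatch with a given $c$ in constant time.

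A \emph{profile} is a function $g:[0\dd w]\to\Z$ with increments in $\{-1,+1\}$. A letter $c$ acts on profiles by the assignment
\begin{equation}\label{eq:act}
g(c):=1+\min\{g(c-1),g(c+1)\}.
\end{equation}
This adds $2$ to $g(c)$ if $c$ is a local minimum, and changes nothing otherwise. For a word $\omega$, let $D_\omega$ be the $(w+1)\times(w+1)$ matrix whose row $a$ results from applying the letters of $\omega$, in order, to the profile $c\mapsto|c-a|$. Its entries lie in $[0\dd2w]$, because they are nonnegative and $D_\omega[a,0]=a$.

\begin{lemma}\label{lem:band}
Let $i_0\le i_1$, $a\in[K+1\dd2K]$, and $j_0=i_0+o+a$. The numbers
\[\min_cD_{\omega[i_0\dd i_1)}[a,c]\qquad\text{and}\qquad\min_{j\ge j_0}\dD(\hat X[i_0\dd i_1),\hat T[j_0\dd j))\]
are equal or both exceed $K$.
\end{lemma}
\begin{proof}
For $i\ge i_0$, let $G(i,j)=\dD(\hat X[i_0\dd i),\hat T[j_0\dd j))$ if $j\ge j_0$, and $G(i,j)=(i-i_0)+(j_0-j)$ if $j<j_0$. For all $j\in\Z$, we have $G(i_0,j)=|j-j_0|$ and
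\[G(i+1,j+1)=\begin{cases}G(i,j)&\text{if }\hat X[i]=\hat T[j],\\1+\min\{G(i+1,j),G(i,j+1)\}&\text{otherwise.}\end{cases}\]
For $j\ge j_0$ this is the textbook recurrence, and for $j<j_0$ both right-hand sides equal $G(i+1,j+1)$. The minimum of each row of $G$ is attained at some $j\ge j_0$.

Applying $\omega[i_0\dd i_1)$ evaluates this recurrence, row by row, at the points $(i,i+o+c)$ with $0<c<w$. The only difference is that the values for $c=0$ and $c=w$ stay at their initial values, which exceed $K$. But $G(i,i+o+c)\ge|c-a|>K$ whenever $c\le0$ or $c\ge w$. By induction along the order of evaluation, the two tables agree once all values are capped at $K+1$.
\end{proof}

Let $\otimes$ denote the $(\min,+)$-product, and let $\omega^R$ be the reverse of $\omega$. A matrix $E$ is \emph{Monge} if $E[i,j]+E[i',j']\le E[i,j']+E[i',j]$ for all $i<i'$ and $j<j'$.

\begin{lemma}\label{lem:seaweed}
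The matrices $D_\omega$ have the following properties.
\begin{enumerate}
\item[(a)] $D_{\omega\omega'}=D_\omega\otimes D_{\omega'}$, and $D_{\omega^R}$ is the transpose of $D_\omega$.
\item[(b)] $D_\omega$ is Monge.
\item[(c)] As the letters of a word are applied in order, at most $\binom w2$ of them change the matrix; we call them \emph{effective}. An effective letter $c$ adds $2$ to column $c$ on an interval of rows.
\item[(d)] The effective letters of $\omega[0\dd2m)$ and of $\omega[-2m\dd0)^R$ can be listed in order in $\Oh(w^2\log w)$ time, each with the row of its mismatch and its interval from (c).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The matrix of the empty word is $(|a-a'|)_{a,a'}$. The matrix $D_c$ of a single letter differs from it only in $D_c[c,c]=2$. All these matrices are symmetric. For a profile $g$, multiplication by the former leaves $g$ unchanged, and $g\otimes D_c$ is the result of~\eqref{eq:act}. Thus $D_{c_1\cdots c_\ell}=D_{c_1}\otimes\cdots\otimes D_{c_\ell}$, and both claims follow.

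(b), (c) Start with the identity permutation $\pi$ of $[1\dd w]$, and let a letter $c$ swap $\pi(c)$ and $\pi(c+1)$ if $\pi(c)<\pi(c+1)$. We claim that, for all $a$ and $t$,
\[D_\omega[a,t]-D_\omega[a,t-1]=\begin{cases}+1&\text{if }\pi(t)>a,\\-1&\text{otherwise.}\end{cases}\]
This holds initially. If it holds before a letter $c$, then $c$ is a local minimum of row $a$ exactly when $\pi(c)\le a<\pi(c+1)$. In these rows, \eqref{eq:act} exchanges the increments at $c$ and $c+1$. If a swap takes place, then in all other rows these two increments are equal. So the claim is preserved.

The increments are nonincreasing in $a$, which proves (b). The effective letters are exactly those that cause a swap, and each swap adds an inversion to $\pi$. This proves (c).

(d) As in~\cite{CKW22}, keep a heap that holds, for each $c$ with $\pi(c)<\pi(c+1)$, the first unprocessed mismatch with second coordinate $c$. The top of the heap is the next effective letter. After a swap at $c$, only the entries for $c-1$, $c$, and $c+1$ have to be recomputed.
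\end{proof}

We store a matrix $D_\omega$ as one segment tree per column. Then reading an entry, applying an effective letter, and undoing the last effective letter each take $\Oh(\log w)$ time.

\subsection{Row Minima under Column Decreases}

For a Monge matrix $E$, we maintain the row minima $u[i]=\min_jE[i,j]$ together with a \emph{nondecreasing} array $\wit$ such that $E[i,\wit[i]]=u[i]$. Initially, the leftmost minima provide such an array. The next lemma is similar in spirit to the Monge heaps of Fakcharoenphol and Rao~\cite{FR}.

\begin{lemma}\label{lem:env}
Let $E$ be a $(w+1)\times(w+1)$ Monge matrix whose entries can be read in $\Oh(\log w)$ time. Suppose that column $j$ strictly decreases on a given interval $H$ of rows, nothing else changes, and $E$ remains Monge. Then $u$ and $\wit$ can be updated in $\Oh((1+\ell)\log w)$ time, where $\ell$ is the number of entries of $u$ that change.
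\end{lemma}
\begin{proof}
Below, $E$ is the new matrix, while $u$ and $\wit$ are the old arrays. The set of rows whose minimum changes is $C=\{i:E[i,j]<u[i]\}\subseteq H$. Suppose that $i\in C$, $i'>i$, and $j':=\wit[i']<j$. By the Monge property,
\[E[i',j]-u[i']=E[i',j]-E[i',j']\le E[i,j]-E[i,j']\le E[i,j]-u[i]<0,\]
so $i'\in C$. Symmetrically, if $i\in C$, $i'<i$, and $\wit[i']>j$, then $i'\in C$.

Use binary search to split $H$ into three intervals, on which $\wit<j$, $\wit=j$, and $\wit>j$, respectively. Then $C$ consists of a suffix of the first, all of the second, and a prefix of the third. Scanning outwards from the second interval finds $C$ with at most $\ell+2$ reads. For $i\in C$, we set $u[i]:=E[i,j]$ and $\wit[i]:=j$. The other rows keep valid witnesses, and the two implications above show that $\wit$ remains nondecreasing.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
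For $z\in[0\dd2m]$, define
\begin{align*}
R_z&=D_{\omega[0\dd z)},&\rho_z[a]&=\min_cR_z[a,c],\\
L_z&=D_{\omega[z-2m\dd0)^R},&f_z[c]&=\min_a\big(L_z[a,c]+\rho_z[a]\big).
\end{align*}
By Lemma~\ref{lem:seaweed}(a), $f_z[c]$ is the minimum of row $c$ of $D_{\omega[z-2m\dd z)}$. Consider a pair $(p,x)\in[0\dd n]\times[-m\dd0]$ on a diagonal $d$ of the strip. By Observation~\ref{obs:double} and Lemma~\ref{lem:band}, it is a match if and only if
\begin{equation}\label{eq:match}
f_{2x+2m}[K+1+2(d-d_0)]\le K.
\end{equation}

We list the effective letters of both words and let $z$ decrease from $2m$ to $0$, skipping the values at which nothing happens. In this process, effective letters are undone in $R$ and applied to $L$. We maintain $\rho$ as the row minima of $R$. We maintain $f$ as the row minima of the matrix $E[c,a]=L[a,c]+\rho[a]$, which is Monge for every vector $\rho$. For $z=2m$, everything is initialized directly in $\Oh(w^2\log w)$ time. There are two kinds of events.

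\emph{A letter is undone in $R$.} One column of $R$ decreases on a known interval of rows, so Lemma~\ref{lem:env} updates $\rho$. We pass the changed entries of $\rho$ to $E$ one at a time. Each of them decreases a whole column of $E$, so Lemma~\ref{lem:env} updates $f$.

\emph{A letter $c$ is applied to $L$.} Only row $c$ of $E$ changes. By~\eqref{eq:act}, it becomes $1$ plus the entrywise minimum of rows $c-1$ and $c+1$. We set $f[c]:=1+\min\{f[c-1],f[c+1]\}$ and copy the witness of a neighbour that attains this minimum. The witnesses remain nondecreasing.

There are $\Oh(w^2)$ events, so it remains to count the changes of $\rho$ and $f$. The entries of $\rho$ are integers in $[0\dd w]$ and never increase, so they change $\Oh(w^2)$ times. The entries of $f$ are integers in $[0\dd3w]$. They increase only in events of the second kind, and each such event increases one entry by at most $2$. The total increase is therefore at most $2\binom w2$, and the number of decreases is at most $3w(w+1)+2\binom w2=\Oh(w^2)$. Hence the running time is $\Oh(w^2\log w)=\Oh(k^2\log k)$.

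Recording the changes of $f$ gives, for each $c$, the set $\{z:f_z[c]\le K\}$ as a union of intervals, with $\Oh(k^2)$ intervals in total. By~\eqref{eq:match}, each interval yields at most one segment of matches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Cover $[0\dd n+m]$ with $\Oh(n/k)$ strips and apply Lemma~\ref{lem:strip} to each. The first coordinates of the resulting segments form $\Oh(nk)$ intervals, whose union is the answer.
\end{proof}

The same computation solves the All-$k$-Edit-PrefMatch problem, for which \cite[Theorem 3]{ESA} gives $\Oh(nk\log^2k)$ time.

\begin{corollary}
In $\Oh(nk\log k)$ time, one can find, for all $p\in[0\dd n]$ and $k'\in[0\dd k]$, the longest prefix of $P$ that is within $k'$ edits of a prefix of $T[p\dd n)$.
\end{corollary}
\begin{proof}
Consider the strip that contains diagonal $p$. By Observation~\ref{obs:double} and Lemma~\ref{lem:band}, the sought length is the largest $\ell\le m$ with $\rho_{2\ell}[K+1+2(p-d_0)]\le2k'$. These values can be read off the $\Oh(k^2)$ changes of $\rho$.
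\end{proof}

\section{\texorpdfstring{$k$}{k}-Edit CPM for Small Thresholds}\label{sec:small}

We now show that $\Oh(k^3)$ strips suffice per $m$ letters of the text. If $m<100k^4$, then Theorem~\ref{thm:small} follows from Theorem~\ref{thm:edit}, so assume that $m\ge100k^4$. Let $\Occ_k(Z,T')$ be the set of starting positions of fragments of $T'$ within edit distance $k$ of $Z$.

\begin{fact}[\cite{CKW20}, in the form given in {\cite[Section 2]{STACS}}]\label{fact:ckw}
There is a constant $\gamma$ such that the following holds after $\Oh(n)$-time preprocessing. Let $Z$ be a fragment of $PP$ of length $\mu\ge k$, and let $T'$ be a fragment of $T$ of length less than $\frac32\mu+k$. Then $\Occ_k(Z,T')$ can be computed in $\Oh(\mu+k^4)$ time. If it has more than $\gamma k^2$ elements, the algorithm also returns a primitive string $Q$ with $|Q|\le\mu/(128k)$ and a fragment $\bar T$ of $T'$ such that:
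\begin{itemize}
\item $Z$ and $\bar T$ are within $2k$ and $24k$ edits, respectively, of fragments of $Q^\infty$;
\item every element of $\Occ_k(Z,T')$ lies in $\bar T$, at an offset within $24k$ of a multiple of $|Q|$.
\end{itemize}
\end{fact}

\subsection{Reduction to the Periodic Case}\label{sec:redE}

This step follows the outline of~\cite{ESA,STACS}. Write $P=P_1P_2$ with $|P_1|=\lfloor m/2\rfloor$. Every rotation of $P$ contains $P_1$ or $P_2$. We run the algorithm for $P_1P_2$ and for $P_2P_1$. It therefore suffices to handle the matches whose \emph{window} $X[x\dd x+m)$ contains $Z=X[0\dd\mu)$, for a given $\mu\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$.

An alignment that witnesses a match on diagonal $d$ maps each fragment $X[a\dd b)$ of the window to a $k$-edit occurrence that starts within $k$ of $a+d$. So each occurrence of such a fragment accounts for $\Oh(1)$ strips.

Cover $T$ with $\Oh(n/m)$ fragments $T'$ of length less than $\frac32\mu+k$, so that each fragment of length at most $\mu+k$ lies in one of them. Fix $T'$ and consider the matches that map $Z$ into $T'$. If $|\Occ_k(Z,T')|\le\gamma k^2$, then $\Oh(k^2)$ strips contain them all. Otherwise, Fact~\ref{fact:ckw} gives $Q$ and $\bar T$. Let $q=|Q|$, and call a diagonal \emph{relevant} if it is within $25k$ of $s+q\Z$, where $s$ is the starting position of $\bar T$ in $T$. All matches under consideration lie on relevant diagonals.

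We say that $S$ has \emph{period} $q$ if $S[i]=S[i+q]$ whenever both letters exist. Let $\beta(S)$ be the least number of factors in a factorization of $S$ into strings with period $q$. Passing to a substring does not increase $\beta$, and one edit increases it by at most $2$. A greedy scan from either end finds an optimal factorization in linear time. In particular, $\beta(Z)\le4k+1\le5k$ and $\beta(\bar T)=\Oh(k)$.

Choose the smallest $a\ge\mu-m$ with $\beta(X[a\dd\mu))\le5k$ and the largest $b\le m$ with $\beta(X[0\dd b))\le5k$. Let $V=X[a\dd b)$, so that $\beta(V)\le10k$.

\begin{lemma}\label{lem:outer}
The matches under consideration whose window is not contained in $V$ lie in $\Oh(k^2)$ strips, which can be found in $\Oh(m+k^4)$ time.
\end{lemma}
\begin{proof}
Such a window contains $Z'=X[a-1\dd\mu)$ or $Z'=X[0\dd b+1)$, where $\beta(Z')>5k$ and $\mu<|Z'|\le m$. The corresponding occurrence of $Z'$ is within $\Oh(m)$ positions of $T'$, so $\Oh(1)$ applications of Fact~\ref{fact:ckw} find it. We claim that each application returns at most $\gamma k^2$ positions.

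Otherwise, $Z'$ is within $2k$ edits of a fragment of $(Q')^\infty$, for a primitive $Q'$ with $|Q'|\le m/(128k)$. Then so is its substring $Z$. The two alignments of $Z$ have at most $4k$ edits together. Hence some fragment of $Z$ of length at least $(\mu-4k)/(4k+1)\ge q+|Q'|$ occurs in both $Q^\infty$ and $(Q')^\infty$. The periodicity lemma of Fine and Wilf~\cite{FW} and primitivity give $|Q'|=q$. Thus $\beta(Z')\le4k+1\le5k$, a contradiction.
\end{proof}

Extend $\bar T$ in $T$ as far as possible in both directions, adding on each side a string of length at most $m+k$ with $\beta\le12k$. Call the result $U$. Then $|U|=\Oh(m)$ and $\beta(U)=\Oh(k)$. If the window of a match under consideration lies in $V$, then the aligned fragment $T[p\dd e)$ has length at most $m+k$, has $\beta\le12k$, and meets $\bar T$. So it lies in $U$.

Call a match \emph{inner} if its window lies in $V$ and is within $k$ edits of a fragment $T[p\dd e)$ that lies in $U$. It remains to handle the inner matches on relevant diagonals.

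\subsection{Moving a Match by One Period}

Fix optimal factorizations of $U$ and $V$. Let $\Gamma_U$ and $\Gamma_V$ be their sets of factor boundaries, including both ends, as positions of $T$ and $X$. Define
\[\Gamma'_U=\Gamma_U\cup(\Gamma_U-m),\qquad\Gamma'_V=\Gamma_V\cup(\Gamma_V-m),\qquad\Delta=(k+1)q+3k.\]
A diagonal is \emph{critical} if it is within $3\Delta$ of one of the $\Oh(k^2)$ elements of $\Gamma'_U-\Gamma'_V$.

\begin{lemma}\label{lem:move}
Let $(p,x)$ be an inner match on a non-critical diagonal.
\begin{enumerate}
\item[(a)] If $\dist(x,\Gamma'_V)>\Delta$, then $(p,x+q)$ and $(p,x-q)$ are inner matches.
\item[(b)] If $\dist(p,\Gamma'_U)>\Delta$, then $(p+q,x)$ and $(p-q,x)$ are inner matches.
\end{enumerate}
\end{lemma}
\begin{proof}
View the alignment as a monotone lattice path whose rows are positions of $X$ and whose columns are positions of $T$. Along any subpath, the numbers of rows and columns traversed differ by at most $k$. Label a point of the path with $V$ if its row is in $\Gamma_V$, and with $U$ if its column is in $\Gamma_U$. Also label both endpoints of the path, with $U$ in case (a) and with $V$ in case (b).

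Points with different labels are more than $\Delta-2k$ rows apart. If both labels come from factor boundaries, this holds because the diagonal is not critical. For the endpoints, it follows from the assumption on $x$ or $p$ and from $|e-(p+m)|\le k$.

A \emph{transition} is a subpath between consecutive labelled points with different labels. It stays within one factor of $U$ and one factor of $V$. It spans more than $(k+1)q+k$ rows and has at most $k$ edits, so it contains $q$ consecutive matched letters. We may \emph{delete} these letters from both strings, or \emph{duplicate} them in both strings, without changing the cost of the alignment. In a string with period $q$, a deletion has the same effect as removing $q$ letters from either end. A duplication has the same effect as extending the period by $q$ letters at either end. In particular, a deletion and a duplication in one factor cancel.

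Consider case (a). If there is no transition, then $X[x-q\dd x+m+q)$ lies in one factor of $V$, and the three windows are equal. Otherwise, the transitions alternate between types $U\to V$ and $V\to U$, starting with the former and ending with the latter. Delete in all transitions of the first type and duplicate in all those of the second type.

On the text side, transitions $2i-1$ and $2i$ lie in one factor of $U$, since no point between them is labelled $U$. So the text fragment is unchanged. On the pattern side, transitions $2i$ and $2i+1$ cancel in the same way, which leaves the first and the last transition. The first lies in the factor of $V$ that contains $X[x-q\dd x+q)$, and the last in the factor that contains $X[x+m-q\dd x+m+q)$. So the window turns into $X[x+q\dd x+m+q)$, which lies in $V$. Exchanging deletions and duplications gives $X[x-q\dd x+m-q)$.

Case (b) is the same argument with the roles of $U$ and $V$ exchanged. The window is unchanged, and $T[p\dd e)$ turns into $T[p\pm q\dd e\pm q)$. This fragment lies in $U$, because $p$ and $e$ are more than $\Delta-k\ge q$ positions away from $\Gamma_U$.
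\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Section~\ref{sec:redE} and Lemma~\ref{lem:strip}, it suffices to solve the following task in $\Oh(m+k^5\log k)$ time: report a set of circular occurrences that contains $p$ for every inner match $(p,x)$ on a relevant diagonal.

The diagonals of inner matches lie in an interval of length $\Oh(m)$. Its non-critical diagonals form $\Oh(k^2)$ maximal intervals, which we call \emph{gaps}. The \emph{head} of a gap consists of its first $q$ diagonals, or of the whole gap if it is shorter. A \emph{quiet interval} is a maximal interval of positions $p$ such that $\dist(p,\Gamma'_U)>\Delta$ and $T[p\dd p+m)$ lies in $U$. There are $\Oh(k)$ quiet intervals, of total length $\Oh(m)$. A match with $p$ in a quiet interval is inner if and only if its window lies in $V$.

\emph{Algorithm.}
\begin{enumerate}
\item Compute all matches on relevant diagonals that are critical or lie in the head of a gap, and report their first coordinates.
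\item For each inner match $(p,x)$ found in Step 1 whose diagonal $d$ is in the head of a gap $G$ and whose position $p$ is in a quiet interval $C$, report all positions $p+jq\in C$ with $j\ge0$ and $d+jq\in G$.
\end{enumerate}

\emph{Correctness.}
Every position reported in Step 2 is an occurrence, by repeated use of Lemma~\ref{lem:move}(b). Conversely, let $(p,x)$ be an inner match on a relevant diagonal $d$. If $d$ is critical, then Step 1 reports $p$. Otherwise, $d$ lies in a gap $G$. Let $d^*$ be the diagonal in the head of $G$ with $d^*\equiv d\pmod q$; it is relevant too.

Suppose first that $\dist(p,\Gamma'_U)\le2\Delta$. Every $d'\in G$ is non-critical, so it satisfies $\dist(p-d',\Gamma'_V)>\Delta$. By Lemma~\ref{lem:move}(a), we can keep $p$ fixed and decrease the diagonal in steps of $q$ down to $d^*$. So $(p,p-d^*)$ is an inner match, and Step 1 reports $p$.

Now suppose that $\dist(p,\Gamma'_U)>2\Delta$, so that $p$ lies in a quiet interval $C$. Using Lemma~\ref{lem:move}(b), decrease both the position and the diagonal by $q$, as long as the diagonal is not $d^*$ and the position is more than $2\Delta$ away from $\Gamma'_U$. The position stays in $C$, since $q\le\Delta$. After some number $j\ge0$ of steps, we stop at an inner match with position $p'=p-jq$. Either its diagonal is $d^*$, or the previous paragraph applies to it. In both cases, $(p',p'-d^*)$ is an inner match found in Step 1. Since $d^*\le d^*+jq\le d$, we have $d^*+jq\in G$. So Step 2 reports $p=p'+jq$.

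\emph{Running time.}
The critical diagonals form $\Oh(k^2)$ intervals of length $\Oh(kq)$. The relevant diagonals in each of them are covered by $\Oh(k)$ strips, and those in each head by $\Oh(1)$ strips. Step 1 thus processes $\Oh(k^3)$ strips in $\Oh(k^5\log k)$ time.

For Step 2, clip the segments on the head diagonals so that their windows lie in $V$, and intersect them with the quiet intervals. Each strip has $k$ diagonals and $\Oh(k^2)$ segments, so this leaves $\Oh(k^4)$ segments in total. Each of them generates a set of the form
\[C\cap\big([p_1\dd p_2)+\{0,q,\dots,(\ell-1)q\}\big),\qquad[p_1\dd p_2)\subseteq C.\]
We keep one array for each $C$. For each such set, we add $1$ at $p_1$ and at $p_2+\ell q$, and $-1$ at $p_2$ and at $p_1+\ell q$, ignoring indices outside $C$. Two prefix-sum passes, with strides $1$ and $q$, then produce positive values exactly on the union of these sets. Step 2 therefore takes $\Oh(m+k^4\log k)$ time.

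Summing over the $\Oh(n/m)$ fragments $T'$ and adding the preprocessing gives $\Oh(n+(n/m)k^5\log k)$ time.
\end{proof}

\end{document}
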